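\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm d}\newcommand{\ii}{\mathrm i}
\newcommand{\gam}{\gamma}\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\Large\bfseries Thermal aliases at any bandwidth: smoothed pulses and optimal tests}\\[2mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Can a collective noise measurement exclude a common temperature when the competing thermal spectrum has no known upper frequency? Wang and Deng found a sharp alias threshold and a separating observation for finitely many target modes, with competitors confined to one alias period. We determine the threshold for discrete or continuous targets below the Nyquist frequency, at every bandwidth and every trial temperature. Without a band, no finite set of sampling times or box widths separates a finite-mode target from equilibrium by a positive distance. The variance measured with one smoothed pulse removes this obstruction. For $M$ target modes, $3M+1$ real observations then exclude every common-temperature spectrum on $(0,\infty)$, and no smaller set of linear observations works for all such targets. For general band-limited targets, a binary-readout test uses $O(\Delta^{-2}\log(1/\alpha))$ outcomes, where $\Delta$ is the distance from equilibrium over a continuous time window and $\alpha$ is the error level. This count is independent of mode number and matches a lower bound for adaptive sampling in that window. Finally, two closed-form thermal inequalities and a joint confidence region reduce the sufficient budget for the Wang--Deng two-mode benchmark from $3.8\times10^7$ to $3.68\times10^6$ outcomes, under the same physical premises and error guarantees.
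\end{abstract}

\section{Introduction}

Equilibrium ties the response of a quantum environment to its fluctuations. When both spectra are resolved, their ratio gives a temperature at each frequency\cite{PazSilva2017,Wang2021,Schuckert2020}. The same relation can be written for complete time records\cite{Pottier2000,Pappalardi2021}. A sensor with a few sampling times has less information, because an unknown coupling spectrum can be adjusted to hide a temperature difference.

Wang and Deng made this ambiguity precise\cite{WD}, and theirs is the closest earlier work. Their target has $M$ modes below the Nyquist frequency $\pi$, and the thermal competitor lies in a supplied band ending at $b<2\pi$. They found the exact $b$ at which an integer-time alias appears. They removed it with a fractional time or a second box width, using $3M+2$ real observations including the variance. For one two-mode example, computer-assisted certificates gave a test with $3.8\times10^7$ outcomes. They left several folding bands untreated and made no claim of optimal sample complexity.

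We ask whether the band has to be supplied at all, and how little data can then suffice. The band is an awkward premise, since it concerns the spectrum that the sensor cannot resolve. We show that both separators of Ref.~\cite{WD} depend on it, whereas a change of pulse shape does not. Table~\ref{tab:map} compares the results.

Several tools are borrowed. The sensor protocol, the pairing of reflected frequencies and the use of a nonnegative annihilator come from Ref.~\cite{WD}. Hermite majorants are classical in moment problems\cite{Karlin1966}, and Jacobian ranks are used to count atoms in Ref.~\cite{diDio2017}. Continuously distributed sampling times are a known remedy for ordinary aliasing\cite{Shapiro1960}. The statistical part uses a self-truncating sampling kernel\cite{Helms1962} and Fieller's treatment of ratios\cite{Fieller1954}. All results are analytic. The numbers in the example are evaluations of elementary functions, and no simulation is used.

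\begin{table}[tbp]
\centering\small
\begin{tabular}{p{.17\linewidth}p{.32\linewidth}p{.42\linewidth}}
\toprule
Question & Ref.~\cite{WD} & This work\\\midrule
Alias boundary & Finite target, $b<2\pi$ & Any target spectrum in $(0,\pi)$, any $b$, each temperature (Theorem~\ref{thm:cut})\\[2pt]
Separator & $3M+2$ observations, $b<2\pi$ & $3M+1$ observations, no band; this count is minimal (Theorems~\ref{thm:sep}, \ref{thm:min})\\[2pt]
General test & One target neighborhood, supplied band & Any mode number, no band for the null, matching lower bound (Theorem~\ref{thm:rate})\\[2pt]
Two-mode budget & 38,011,244 outcomes & 3,680,000 outcomes under the same premises (Theorem~\ref{thm:budget})\\
\bottomrule
\end{tabular}
\caption{Scope of the results. Observation counts include the variance.}
\label{tab:map}
\end{table}

\section{Bath model and readout}
\label{sec:model}

We adopt the model of Ref.~\cite{WD}, with $\hbar=k_B=1$ and the clock period as the time unit. Independent thermal oscillators couple to a qubit through one collective coordinate. The base force pulse is nonnegative, with unit area and duration below one. Let $V$ be the variance spectrum after filtering by this pulse. It is a finite positive measure on $(0,\infty)$ with mass $v$. Put $\gam_\beta(\omega)=\tanh(\beta\omega/2)$. A temperature profile $\beta(\omega)$ gives $\gam(\omega)=\gam_{\beta(\omega)}(\omega)$ and
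\begin{equation}
 X(t)=\int\cos\omega t\,\dd V,\qquad
 Y(t)=\int\gam(\omega)\sin\omega t\,\dd V,\qquad K=X-\ii Y.
\end{equation}
A \emph{target} has $V$ concentrated on $(0,\pi)$ and a measurable profile $0<\beta(\omega)<\infty$. It is nonthermal if the profile is not constant $V$-almost everywhere. A \emph{null} has one $\beta\in(0,\infty)$ and an arbitrary spectrum. Primes mark null quantities. Any finite set of atoms away from the filter zeros is realized by a choice of couplings.

At force strength $\lambda$, the different-arm sequence $D$ and a single pulse $E$ give the coherences\cite{WD}
\begin{equation}
 W_D(\tau)=e^{\lambda^2[K(\tau)-v]},\qquad |W_E|=e^{-\lambda^2v/2}.
 \label{eq:W}
\end{equation}
The same-arm sequence $S$ gives $e^{-\lambda^2[K(\tau)+v]}$ times a self phase. As in Ref.~\cite{WD}, the self phases of $S$ and $E$ are uncalibrated.

A stream consists of $n$ freshly prepared slots at one setting. Slot $i$ has a random force label $I_i$, equal to one with probability $p$. It also has an independent uniform analysis phase $\phi_i\in\{0,\pi/2,\pi,3\pi/2\}$ and an outcome $o_i=\pm1$. The signal and reference estimates are
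\begin{equation}
 \widehat A=\frac1n\sum_i\frac{2I_io_ie^{\ii\phi_i}}p,\qquad
 \widehat B=\frac1n\sum_i\frac{2(1-I_i)o_ie^{\ii\phi_i}}{1-p}.
\end{equation}
Given the past, the two summands have means $B_iW$ and $B_i$, up to biases of modulus at most $\epsilon_A$ and $\epsilon_B$. Oscillator loss is included in $\epsilon_A$. The visibility $B_i$ has modulus at most one and may drift in response to earlier records. We write $\overline B$ for its stream average.

\section{The alias boundary at every bandwidth}

Fix an integer $m\ge1$ and put $P=2\pi m$. We observe $K$ at all integers, together with the single value $X(1/m)$. The case $m=1$ is the integer clock alone. For a target frequency $\theta$ and a trial inverse temperature $\beta$, define
\begin{equation}
 \Omega_\beta(\theta)=
 \begin{cases}
 P-\theta,&\beta>\beta(\theta),\\[2pt]
 \theta+P\left\lceil\dfrac{\theta\,[\beta(\theta)-\beta]}{P\beta}\right\rceil,&\beta\le\beta(\theta).
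 \end{cases}
\end{equation}

\begin{theorem}[Cutoff at each temperature]
\label{thm:cut}
For any target, a null at inverse temperature $\beta$ with spectrum in $(0,b]$ matches these observations if and only if
\begin{equation}
 b\ge b_c(\beta)=\operatorname*{ess\,sup}_{V}\Omega_\beta(\theta).
\end{equation}
In that case the null can be chosen to match $K$ at every multiple of $1/m$.
\end{theorem}

There are two ways to correct a response. A null that is too cold reduces it by moving weight to a reflected frequency. A null that is too warm increases it by moving weight to a higher replica, where the thermal occupation is smaller. The second mechanism is absent below $2\pi$.

\begin{proof}
Fold the frequency axis by $\theta(\omega)=\dist(\omega,2\pi\mathbb Z)$. Cosine polynomials are dense in $C[0,\pi]$, so the integer values of $X$ force $V'$ to fold onto $V$. Since $\theta\le\dist(\omega,P\mathbb Z)\le\pi m$, we have $\cos(\omega/m)\le\cos(\theta/m)$, with equality exactly when $\omega\in P\mathbb Z\pm\theta$. Matching $X(1/m)$ confines $V'$ to these partners.

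A signed measure on $(0,\pi)$ is determined by its sine coefficients. Hence, for almost every $\theta$, the mean of $\pm\gam_\beta(\omega)$ over the partners $\omega=Pk\pm\theta$ equals $\gam(\theta)$. If $\beta>\beta(\theta)$, every partner with a plus sign exceeds this value. A partner with a minus sign is then required, and the lowest is $P-\theta$. If $\beta\le\beta(\theta)$, some partner must reach the value $\gam(\theta)>0$. It has a plus sign and obeys $\beta\omega\ge\beta(\theta)\theta$. The lowest such partner is $\Omega_\beta(\theta)$. This proves necessity.

In both cases $\gam(\theta)$ lies between the signed responses at $\theta$ and $\Omega_\beta(\theta)$. Divide the mass at $\theta$ between these two frequencies in the proportion that reproduces $\gam(\theta)$. The resulting null matches $K$ on $\mathbb Z/m$.
\end{proof}

For a nonthermal finite target, let $\beta_*=\max_i\beta_i$. A smaller $\beta$ requires $b>P$, and a larger one requires every reflection. Therefore
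\begin{equation}
 \min_\beta b_c(\beta)=b_c(\beta_*)=2\pi m-\min\{\omega_i:\beta_i<\beta_*\}.
\end{equation}
At $m=1$ this is the cutoff of Ref.~\cite{WD}. Their example has
\begin{equation}
 \omega=(0.7,1.6),\qquad\beta=(1.7,0.3),
 \label{eq:example}
\end{equation}
and the half-step observation stops separating it exactly at $b=4\pi-1.6$. A sufficiently wide band admits an alias of a finite target at any prescribed temperature.

Irrational times do not remove the need for a band. For any finite set of times $t$, Dirichlet's approximation theorem gives $P_k\to\infty$ with $e^{\ii P_kt}\to1$ simultaneously. Move the fractions $(1\pm\gam(\theta))/2$ of the target mass to $P_k\pm\theta$. At any fixed $\beta$ we have $\gam_\beta(P_k\pm\theta)\to1$, so $K'(t)\to K(t)$. The target thus has zero distance from the nulls.

The same holds for a finite target probed with finitely many box widths. A box has filter power $2(1-\cos\omega d)/(\omega d)^2$. Its variance and correlations are linear combinations of the correlations of $\omega^{-2}$ times the bare spectrum, at times $0,d,\tau,\tau\pm d$. The construction applies to that measure. These aliases have large bare variance, but the check that bounds bare variance in Ref.~\cite{WD} itself relies on the band.

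\section{Excluding common temperatures without a band}

Convolve the base pulse with a unit-area box lasting one clock period. A box then becomes a trapezoid. By equation~\eqref{eq:W}, one such pulse through the same port measures
\begin{equation}
 v_\Lambda=\int\Lambda\,\dd V,\qquad
 \Lambda(\omega)=\sinc^2(\omega/2)=\int_{-1}^1(1-|t|)e^{-\ii\omega t}\dd t,
 \label{eq:Lambda}
\end{equation}
where $\sinc x=\sin x/x$.

\begin{theorem}[One smoothed pulse]
\label{thm:sep}
No null on $(0,\infty)$ matches both $v_\Lambda$ and all integer-time correlations of a nonthermal target. If the target has $M$ modes, the $3M+1$ numbers
\begin{equation}
 v,\quad v_\Lambda,\quad X(1),\ldots,X(2M-1),\quad Y(1),\ldots,Y(M)
 \label{eq:data}
\end{equation}
suffice. Their distance from the nulls is positive, uniformly over all temperatures and bandwidths.
\end{theorem}

The smoothed pulse attenuates every replica relative to its folded frequency $\theta$:
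\begin{equation}
 \Lambda(\omega)=\Lambda(\theta)\,\theta^2/\omega^2<\Lambda(\theta)\qquad(\omega>\pi).
 \label{eq:replica}
\end{equation}
Contributions from different folding bands therefore cannot cancel.

\begin{proof}
With all integer times matched, $V'$ folds onto $V$. Matching $v_\Lambda$ gives $\int[\Lambda(\theta)-\Lambda(\omega)]\dd V'=0$, so $V'=V$. The sine coefficients then give $\beta(\omega)=\beta$ almost everywhere, a contradiction.

For the finite statement put $s=\sin^2(\theta/2)$. In terms of rising factorials\cite{DLMF},
\[
 \cos r\theta=\sum_{n\ge0}\frac{(-r)_n(r)_n}{(1/2)_n\,n!}s^n .
\]
For $0<r<1$, every coefficient after the first is negative. Averaging as in equation~\eqref{eq:Lambda} gives $\Lambda(\theta)=1-\sum_{n\ge1}a_ns^n$ with all $a_n>0$. Let $H(s)$ be the polynomial of degree at most $2M-1$ that matches this function and its derivative at the target points $s_1,\ldots,s_M$. The Hermite remainder formula, extended to $s=1$ by continuity, gives
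\[
 H(s)-\Lambda(\theta)\ge a_{2M}\prod_{i=1}^M(s-s_i)^2 .
\]
By equation~\eqref{eq:replica}, the function $Q(\omega)=H(\sin^2(\omega/2))-\Lambda(\omega)$ is nonnegative on $[0,\infty)$ and vanishes only at the target frequencies. For $\omega\ge2\pi$ it is at least $4/\pi^2-1/\pi^2$. Its integral is a linear combination of the data~\eqref{eq:data} and is zero for the target.

Suppose a sequence of nulls has data tending to those of the target. Then $\int Q\,\dd V'\to0$, so the mass outside any neighborhood of the target frequencies tends to zero. Along a subsequence, $V'\to\sum_iv_i'\delta_{\omega_i}$ and $\beta$ converges in $[0,\infty]$. Near each $\omega_i$ the function $\gam_\beta$ converges uniformly, with $\gam_0=0$ and $\gam_\infty=1$. The matrices $(\cos n\omega_i)_{0\le n<M}$ and $(\sin n\omega_i)_{1\le n\le M}$ reduce to Vandermonde matrices in the distinct numbers $\cos\omega_i$ and are invertible. The first gives $v_i'=v_i$. The second gives $\gam_\beta(\omega_i)=\gam_{\beta_i}(\omega_i)$ for every $i$, which is impossible.
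\end{proof}

We next compare this count with all other designs. Call $\int[f(\omega)+\gam(\omega)g(\omega)]\dd V$ a \emph{linear observation} if $f$ and $g$ are real analytic on the frequency interval considered. For a Gaussian environment, the real and imaginary parts of the log-coherence of any force history of finite duration have this form. The class includes arbitrary times, pulse shapes and calibrated self phases.

\begin{theorem}[Minimal number of observations]
\label{thm:min}
Let $M\ge2$ and let $I\subset(0,\pi)$ be an open interval. For any set of at most $3M$ linear observations, some nonthermal $M$-mode target in $I$ is matched exactly by a finite-mode null in $I$.
\end{theorem}

Supplement~\ref{s:min} gives the proof. A design that serves all $M$-mode targets thus needs exactly $3M+1$ observations. Knowing a band, however narrow, saves none of them. Fewer may suffice for one particular target.

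This count depends on the quantum form of the response. Suppose $\gam_\beta$ is replaced by its classical limit $\beta\omega/2$, and observe $\int\omega^{2k}\dd V$ and $\int\gam\,\omega^{2k-1}\dd V$ for $0\le k<M$. A matching null gives $\sum_iv_i(\beta_i-\beta)\omega_i^{2k}=0$ for these $k$, so all $\beta_i=\beta$. In that limit $2M$ observations are enough.

\section{Finite-sample tests}

Both tests below use the statistic $\widehat A-W\widehat B$. At the true coherence $W$, the drifting visibility cancels from the conditional mean of every slot. Only a martingale and a bounded bias remain. We reject the common-temperature model when no null makes this statistic small.

\subsection{An optimal rate without a band}

For a time window $T\ge1$, define the target's distance from equilibrium by
\begin{equation}
 \Delta_T=\inf_{\rm nulls}\ \sup_{|t|\le T}|K(t)-K'(t)|.
\end{equation}
It uses the complete continuous record and is positive for every nonthermal target. We choose force units with target variance $v\le1$.

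\begin{theorem}[Sample complexity]
\label{thm:rate}
Fix $T\ge1$, $0<\delta\le\pi/6$ and $0<\eta<1$. There are $c,C>0$, depending only on these parameters, such that the following holds for $0<\alpha\le1/4$ and $0<\Delta\le1$.

(a) A fixed design with at most $C\Delta^{-2}\log(1/\alpha)$ outcomes has type-I error at most $\alpha$ for every null on $(0,\infty)$, whenever $\epsilon_A,\epsilon_B\le c\Delta$. It uses $\lambda=1$, the two single pulses, and $D$ at integer lags up to $T+C\log(2/\Delta)$. If also $|\overline B|\ge\eta$ in each stream, its power is at least $1-\alpha$ for every target in $(0,\pi-3\delta]$ with $v\le1$ and $\Delta_T\ge\Delta$.

(b) Take constant visibility $\eta$ and no bias. Allow adaptive use of the two single pulses and of $S,D$ at real lags up to $T$, with $\lambda\le1$. For each nonthermal target, a test with $n$ outcomes, type-I error at most $\alpha$ and power at least $1-\alpha$ requires
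\begin{equation}
 n\ge\frac{1-\eta^2}{4\eta^2\Delta_T^2}\,(1-2\alpha)\log\frac{1-\alpha}\alpha .
\end{equation}
\end{theorem}

The smoothed variance bounds the mass that a competitor can place at high frequency. Once that mass is small, the integer samples determine the intermediate times stably. The integer clock therefore achieves, within a constant factor, the cost of any adaptive clock in the window. It does so by extending the lags logarithmically beyond $T$. Supplement~\ref{s:rate} gives the proof.

\subsection{Two closed-form thermal inequalities}

When a band is available, explicit witnesses give good constants. Put $U(t)=v-X(t)$ and define
\begin{align}
 F_h&=2Y(1)+2Y(2)+2Y(3)+Y(4)-0.8\,U(4),\nonumber\\
 F_c&=0.39\,U(1)-Y(1/2).
\end{align}
Both scores come from $D$ alone, because $\log W_D=-\lambda^2(U+\ii Y)$.

\begin{lemma}
\label{lem:ineq}
A null on $(0,2\pi]$ has $F_h\le0$ if $\beta\le0.8$, and $F_c\le0$ if $\beta\ge0.8$.
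\end{lemma}

\begin{proof}
The integrand of $F_h$ factors as
\[
 8\cos^2\omega\,(1+\cos\omega)\,[\gam_\beta(\omega)\sin\omega-0.8(1-\cos\omega)].
\]
The bracket is nonpositive on $[\pi,2\pi]$. On $(0,\pi)$, use $\gam_\beta(\omega)\le\beta\tan(\omega/2)$ and $\tan(\omega/2)\sin\omega=1-\cos\omega$.

With $x=\omega/2$ and $\kappa=0.78$, the integrand of $F_c$ is $\sin x\,(\kappa\sin x-\tanh\beta x)$. The arithmetic--geometric mean inequality gives
\[
 \frac{\dd}{\dd x}\operatorname{artanh}(\kappa\sin x)
 =\frac{\kappa\cos x}{1-\kappa^2+\kappa^2\cos^2x}
 \le\frac1{2\sqrt{1-\kappa^2}}<0.8 .
\]
Thus $\kappa\sin x\le\tanh\beta x$ for $\beta\ge0.8$, and $\sin x\ge0$ on the band.
\end{proof}

\subsection{A tenfold smaller two-mode budget}

We now take the fractional-clock benchmark of Ref.~\cite{WD} (Section~5 and Supplement~S6 there). Its premises are as follows.
\begin{enumerate}
\item The pulse width is $0.2$, $\lambda^2=1.1$, and the lags are $\tau_j=\frac12,1,2,3,4$. A null has at most a fraction $10^{-3}$ of its bare variance outside $[0.05,5]$.
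\item A variance check uses 80,000 slots. A null with bare variance above $2$ passes it with probability at most $.01$. Every alternative passes with probability at least $.99$.
\item For bare variance at most $2$, the bias caps are $\epsilon_B=10^{-3}$ and
\[
 \epsilon_{A,j}=10^{-3}+8.8\times10^{-5}\sqrt{4(\tau_j+0.22)^2+(\tau_j+0.2/3)^2}.
\]
\item For an alternative, $X/v$ and $Y/v$ at these lags lie within $10^{-3}$ of example~\eqref{eq:example}, whose filtered weights are $(0.501727,0.498273)$. Its $v$ lies within $10^{-3}$ of $0.994932$, its bare variance is at most $1.01$, and $|\overline B_j|\ge\eta_j=0.9e^{-(\tau_j+0.2)/8}$.
\end{enumerate}

We keep the variance check, omit the $S$ streams, and change only the stream lengths and force probabilities. With the entries of table~\ref{tab:design}, put $p_j=1/(1+w_j)$, $\sigma_j=1.501(1+w_j)$ and $h_j=\max\{1,|W_j|/w_j\}$. For candidate coherences $W=(W_j)$ define
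\begin{equation}
 \xi_j(W)=\frac{\sqrt{n_j}}{\sigma_j}
 \max\left\{0,\ \frac{|\widehat A_j-W_j\widehat B_j|}{h_j}-\bar\epsilon_j\right\}.
\end{equation}
Values $U(\tau_j)\ge0$ and $|Y(\tau_j)|\le2$ are \emph{compatible} with the counts if their coherences obey
\begin{equation}
 \xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2\le24,\qquad \xi_{1/2}^2+\xi_1^2\le24,
 \label{eq:region}
\end{equation}
where streams are labeled by lag. Reject when the variance check passes and all compatible values have $F_h>0.014$ and $F_c>0.0036$. Any other outcome is inconclusive.

\begin{table}[tbp]
\centering\small
\begin{tabular}{cccccccc}
\toprule
$\tau_j$ & $n_j/10^5$ & $w_j$ & $10^3\bar\epsilon_j$ & $m_j$ & $a_j$ & $d_j$ & $r_j$\\\midrule
$1/2$ & 8 & .93 & 2.07 & .818 & .657 & .0064 & .049\\
1 & 7 & .57 & 1.81 & .500 & .376 & .0097 & .074\\
2 & 8 & .27 & 1.71 & .212 & .140 & .0245 & .150\\
3 & 7 & .34 & 1.97 & .265 & .154 & .0256 & .153\\
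4 & 6 & .44 & 2.27 & .342 & .174 & .0261 & .158\\
\bottomrule
\end{tabular}
\caption{The five $D$ streams. Counts include references, and $\bar\epsilon_j\ge\epsilon_{A,j}+w_j\epsilon_B$. The last four columns are bounds defined in Supplement~\ref{s:budget}.}
\label{tab:design}
\end{table}

\begin{theorem}[Two-mode budget]
\label{thm:budget}
Under premises 1--4, this test uses 3,680,000 outcomes, including the variance check. Its type-I error is at most $.05$, and its power is at least $.95$ on the whole alternative class.
\end{theorem}

\section{Discussion}

A thermal competitor can use reflections to lower its response and higher replicas to raise it. Finitely many sampling times or box widths only postpone the frequency at which this becomes possible. A smoothed pulse weakens every replica, so the band premise can be replaced by one measured variance. The resulting design has the least possible number of observations and the optimal dependence on the distance from equilibrium.

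The results have three limits. Separation and power require a target below the Nyquist frequency, although the type-I guarantee of Theorem~\ref{thm:rate} does not. The constants in that theorem are not optimized, and its bias caps must be validated for both pulse shapes. The budget of Theorem~\ref{thm:budget} retains the band of Ref.~\cite{WD}, excludes the same validation costs, and is not claimed to be minimal. A comparably small explicit budget without a band remains open.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bfseries Supplementary Material}\end{center}

\section{Proof of the minimal observation count}
\label{s:min}

Collect the $n\le3M$ observations into analytic maps $f,g:I\to\mathbb R^n$. After deleting redundant observations, $z\cdot f\equiv z\cdot g\equiv0$ implies $z=0$. The case $n=0$ is trivial. Put $b_\beta=f+\gam_\beta g$. In this section a prime denotes $\partial_\omega$.

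\paragraph{Thermal modes span the data space.}
Suppose $z\cdot b_\beta$ vanishes on a subinterval for some $z\ne0$. It then vanishes on $I$, which gives
\begin{equation}
 e^{\beta\omega}\,z\cdot(g+f)=z\cdot(g-f).
 \label{eq:shift}
\end{equation}
Neither side is identically zero. Let $\mathcal E$ be the real span of the components of $f$ and $g$. Finite real sums $\sum_kc_ke^{\mu_k\omega}$ form an integral domain, with fraction field $\mathbb K$. Choose a $\mathbb K$-basis for the span of $\mathcal E$ among meromorphic functions on $I$. Rescale it to clear denominators, so that all coordinates of elements of $\mathcal E$ are such sums. Only finitely many exponents occur, because $\mathcal E$ has finite dimension. Equation~\eqref{eq:shift} makes $\beta$ a difference of two of them. Hence, for all but finitely many $\beta$, the curve $b_\beta$ spans $\mathbb R^n$ on every subinterval.

\paragraph{A thermal point of maximal rank.}
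Consider $\Phi=\sum_iv_ib_{\beta_i}(\omega_i)$ as a function of its $3M$ parameters, with distinct $\omega_i\in I$ and positive $v_i,\beta_i$. The range of its derivative is spanned by
\begin{equation}
 b_{\beta_i}(\omega_i),\qquad b_{\beta_i}'(\omega_i),\qquad g(\omega_i).
 \label{eq:columns}
\end{equation}
Equivalent columns are $f(\omega_i)$, $g(\omega_i)$ and $f'(\omega_i)+\gam_ig'(\omega_i)$, where $\gam_i=\gam_{\beta_i}(\omega_i)$. Let $R$ be their maximal rank and take a nonzero minor of order $R$. It is affine in each $\gam_i$. Choose frequencies with distinct subset sums at which it is a nonzero polynomial in the $\gam_i$.

Substitute $\gam_i=(e^{\beta\omega_i}-1)/(e^{\beta\omega_i}+1)$ and multiply by $\prod_i(e^{\beta\omega_i}+1)$. The result is a nontrivial sum of exponentials in $\beta$ with distinct exponents, so it has finitely many real zeros. Fix $\beta>0$ outside these zeros and the exceptions above. The rank is $R$ at this thermal point and nearby, for all positive $v_i$.

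We can also arrange that the $2M$ vectors $b_\beta(\omega_i),b_\beta'(\omega_i)$ have rank $\min\{2M,n\}$. Move the frequencies slightly, one at a time, and work modulo the span of the earlier vectors. If the quotient has dimension one, the spanning property supplies a nonzero $b_\beta$. If its dimension is at least two, $b_\beta$ and $b_\beta'$ cannot be dependent throughout an interval. Otherwise $b_\beta$ would remain on one line over a subinterval, contrary to the spanning property.

\paragraph{The case $R=n$.}
Finite-mode nulls at this $\beta$ generate a convex cone with nonempty interior. The image of $\Phi$ contains a neighborhood of a point of that cone, so it meets the interior. The preimage of the interior is a nonempty open set. It contains parameters with unequal $\beta_i$, which give the required target.

\paragraph{The case $R<n$.}
Now $\min\{2M,n\}\le R<n$, so the vectors $b_\beta(\omega_i),b_\beta'(\omega_i)$ are independent. Since $R<3M$, the vectors~\eqref{eq:columns} satisfy a linear relation. Its coefficients $e_i$ on $g(\omega_i)$ are not all zero. The corresponding kernel vector of $\dd\Phi$ has temperature components
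\[
 \delta\beta_i=\frac{e_i}{v_i\,\partial_\beta\gam_\beta(\omega_i)} .
\]
As $M\ge2$, we can choose the $v_i$ so that these are not all equal. The rank is locally constant, so the constant-rank theorem gives a curve with this tangent along which $\Phi$ is constant. Nearby points of the curve are nonthermal and have the data of its thermal starting point. \qed

\section{Proof of the sample-complexity bounds}
\label{s:rate}

Place the weights $(1\pm\gam)\dd V/2$ at $\pm\omega$. This gives a positive measure $\Sigma$ on $\mathbb R$ with $K(t)=\int e^{-\ii\omega t}\dd\Sigma$ and $v_\Lambda=\int\Lambda\,\dd\Sigma$.

First, $\Delta_T>0$ for a nonthermal target. Null correlations converging uniformly to $K$ on $[-T,T]$ have tight measures $\Sigma'$. Any weak limit equals $\Sigma$, because $K$ is entire and its values near zero determine the measure. Along a subsequence $\beta$ converges in $[0,\infty]$, and then $\gam=\gam_\beta$ almost everywhere. This is a contradiction.

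\begin{lemma}[Stable reconstruction]
\label{lem:stable}
Let the target lie in $(0,\pi-3\delta]$ with $v\le1$. For an integer $k\ge1$ put $N=\lceil T+2ek/\delta\rceil$. Suppose a null obeys $|v_\Lambda-v_\Lambda'|\le\varepsilon$ and $|K(j)-K'(j)|\le\varepsilon(1+j)^{2/3}$ for $0\le j\le N$. Then
\[
 \sup_{|t|\le T}|K(t)-K'(t)|\le C_0(\varepsilon+e^{-k}),
\]
where $C_0\ge1$ depends only on $T$ and $\delta$.
\end{lemma}

\begin{proof}
Convolve the indicator of $[-\pi+2\delta,\pi-2\delta]$ with one centered uniform density of width $\delta$ and $k$ of width $\delta/k$. The result $\chi\in[0,1]$ equals one for $|\omega|\le\pi-3\delta$ and zero for $|\omega|\ge\pi-\delta$. The $2\pi$-periodic extension of $\chi(\omega)e^{-\ii\omega t}$ is
\[
 E_t(\omega)=\sum_{j\in\mathbb Z}\psi(j-t)e^{-\ii\omega j},\qquad
 \psi(u)=\frac{\sin[(\pi-2\delta)u]}{\pi u}\,\sinc\frac{\delta u}2\,\sinc^k\frac{\delta u}{2k}.
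\]
We have $|\psi(u)|\le\min\{1,2/(\pi\delta u^2)\}$, with an extra factor $e^{-k}$ when $|u|\ge2ek/\delta$. Use the hypothesis for $|j|\le N$, and $|K-K'|\le2+\varepsilon$ for $|j|>N$. Since $\sum_{j\ge1} j^{-4/3}$ converges,
\begin{equation}
 \left|\int E_t\,\dd(\Sigma-\Sigma')\right|\le C_1(\varepsilon+e^{-k}),\qquad|t|\le T.
 \label{eq:Et}
\end{equation}

To bound the mass outside the passband, put
\[
 Q=1-E_0+\int_{-1}^1(1-|t|)E_t\,\dd t-\Lambda
  =1-\chi(\theta)[1-\Lambda(\theta)]-\Lambda(\omega).
\]
For $|\omega|\le\pi$ we have $Q=(1-\chi)(1-\Lambda)\ge(1-\chi)(1-8/\pi^2)$, because $\chi=1$ on $[-\pi/2,\pi/2]$. In particular $Q$ vanishes on the target support. For $|\omega|>\pi$ and $\theta\ge\pi-\delta$, we have $Q\ge1-4/\pi^2$. For the remaining $\omega$, equation~\eqref{eq:replica} gives
\[
 Q\ge\Lambda(\theta)-\Lambda(\omega)\ge(4/\pi^2)[1-(1-\delta/\pi)^2].
\]
Thus $Q\ge c_1(1-\chi)$ on $\mathbb R$ for some $c_1(\delta)>0$. By positivity of $\Sigma'$,
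\[
 c_1\int(1-\chi)\,\dd\Sigma'\le\int Q\,\dd(\Sigma'-\Sigma)\le2\varepsilon+2C_1(\varepsilon+e^{-k}).
\]
Finally $|e^{-\ii\omega t}-E_t(\omega)|\le2[1-\chi(\omega)]$ on $\mathbb R$. Together with equation~\eqref{eq:Et}, this proves the lemma.
\end{proof}

\paragraph{Design and type-I error.}
Take $k=\lceil\log(4C_0/\Delta)\rceil$ and $p=1/2$. Give both single-pulse streams the index $j=0$, and give the $D$ stream at lag $j\le N$ the index $j$. Set
\[
 \rho_j=2c\Delta(1+j)^{2/3},\qquad
 n_j=\left\lceil64\rho_j^{-2}\log\frac{32(1+j)^2}\alpha\right\rceil .
\]
The total is $O(\Delta^{-2}\log(1/\alpha))$, since $\sum_j(1+j)^{-4/3}\log(2+j)$ converges and $N=O(\log(2/\Delta))$. Reject if no null, with any self phases, has $|\widehat A_j-W_j'\widehat B_j|\le2\rho_j$ in every stream.

At the true $W$, the summands of $\widehat A_j-W_j\widehat B_j$ and of $\widehat B_j$ have modulus at most $4$. Apply Hoeffding's martingale inequality\cite{Hoeffding1963} to their real and imaginary parts. Each average differs from its conditional-mean average by more than $\rho_j$ with probability at most $4e^{-n_j\rho_j^2/64}\le\alpha/[8(1+j)^2]$. These probabilities sum to less than $\alpha$. The bias adds at most $\rho_j$. Outside these events a true null is retained.

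\paragraph{Power.}
The quantity $\Delta(1+N)^{2/3}$ is bounded on $0<\Delta\le1$. For small $c$ we therefore have $\rho_j\le\eta/4$. Outside the same events, $|\widehat B_j|\ge\eta/2$, and any retained null obeys $|W_j-W_j'|\le8\rho_j/\eta$. For small $c$, the base single pulse then gives $e^{-v'/2}\ge e^{-1}$, so $v'\le2$.

The logarithms $L=K(j)-v$ and $L'=K'(j)-v'$ have real parts at least $-2$ and $-4$. Their imaginary parts differ by at most $3<\pi$. Consequently
\[
 |e^L-e^{L'}|=2e^{\Re(L+L')/2}\left|\sinh\frac{L-L'}2\right|\ge\frac{2e^{-3}}\pi|L-L'|.
\]
The same bound applies to the two single-pulse moduli. Lemma~\ref{lem:stable} now holds with $\varepsilon=C_2c\Delta$, where $C_2$ depends only on $\eta$. For small $c$ it gives $\sup_{|t|\le T}|K-K'|\le\Delta/2$. This contradicts $\Delta_T\ge\Delta$, so the test rejects.

\paragraph{Lower bound.}
For $\Delta'>\Delta_T$, choose a null within $\Delta'$ of the target and give it the same self phases. Equation~\eqref{eq:Lambda} implies $|v_\Lambda-v_\Lambda'|\le\Delta'$. Every allowed log-coherence thus differs by at most $2\Delta'$. All have nonpositive real part, so $|W-W'|\le2\Delta'$. The outcome means $\mu=\eta\Re(e^{-\ii\phi}W)$ and $\mu'$ give a relative entropy per slot of at most
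\[
 \frac{(\mu-\mu')^2}{1-\mu'^2}\le\frac{4\eta^2\Delta'^2}{1-\eta^2}.
\]
By the chain rule, an adaptive record has at most $n$ times this relative entropy. By data processing, the stated error rates require at least $(1-2\alpha)\log[(1-\alpha)/\alpha]$. Letting $\Delta'\downarrow\Delta_T$ completes the proof. \qed

\section{Proof of the two-mode budget}
\label{s:budget}

\paragraph{Coverage.}
Assume bare variance at most $2$. At the true $W_j$, a summand of $(\widehat A_j-W_j\widehat B_j)/h_j$ has modulus at most $b=2(1+w_j)$. Let $Z$ be its component along a fixed direction in the complex plane. The four analysis phases give conditional second moment at most $b^2/2$. The conditional mean obeys $|\mu|\le\bar\epsilon_j\le10^{-3}b$.

We use Bennett's comparison (Lemma~2 of Ref.~\cite{Hoeffding1963}). A centered variable bounded above by $b'$, with variance $q$, has exponential moments at $t\ge0$ no larger than those of the centered variable supported on $\{b',-q/b'\}$. For $Z-\mu$ that variable has range at most $(b-\mu)+b^2/[2(b-\mu)]\le1.501b=2\sigma_j$. Hoeffding's lemma then bounds the conditional mean of $e^{t(Z-\mu)}$ by $e^{\sigma_j^2t^2/2}$.

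For a group of $l$ streams, divide each centered sum by $\sigma_j\sqrt{n_j}$ and collect the results in $G\in\mathbb R^{2l}$. Iterating over slots gives $\mathbb Ee^{u\cdot G}\le e^{|u|^2/2}$. Averaging over Gaussian $u$, as in Ref.~\cite{Hsu2012}, gives $\mathbb Ee^{t|G|^2/2}\le(1-t)^{-l}$ for $0\le t<1$. Markov's inequality at $t=1-l/12$ yields
\[
 \Pr(|G|^2>24)\le(12/l)^le^{l-12}.
\]
This is below $.0272$ for $l=4$ and below $.0017$ for $l=2$. Since $\sum_j\xi_j^2\le|G|^2$, the true values are compatible except with probability $.0289$.

\paragraph{Type-I error.}
A null with bare variance above $2$ passes the check with probability at most $.01$. Any other null has filtered variance at most $0.002$ outside the band. The integrands of $F_h$ and $F_c$ never exceed $7$ and $1.78$. Lemma~\ref{lem:ineq} therefore gives $F_h\le0.014$ or $F_c\le0.0036$. Such a null is rejected with probability at most $.0289$.

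\paragraph{Bounds on the alternative class.}
The nominal correlations are
\begin{center}\small
\begin{tabular}{crrrrr}\toprule
$\tau$ & $1/2$ & $1$ & $2$ & $3$ & $4$\\\midrule
$U/v$ & .18154 & .63081 & 1.41215 & 1.20970 & .97786\\
$Y/v$ & .17596 & .28972 & .25692 & .11416 & .10334\\\bottomrule
\end{tabular}
\end{center}
Allowing for the neighborhood in premise~4 gives
\begin{align}
 F_h&\ge0.9939\,(0.6426-0.0078)>0.630,\nonumber\\
 F_c&\ge0.9939\,(0.07005-0.00139)>0.0682,
 \label{eq:scores}
\end{align}
and $m_j\le|W_j|\le m_j+.003<w_j$, with $m_j$ from table~\ref{tab:design}.

Put $N_j=(1-p_j)n_j\ge1.7\times10^5$. The Bernstein--martingale bound\cite{Freedman1975,WD} states that the statistical error of $\widehat B_j$ exceeds $\sqrt{8L/N_j}+8\sqrt2L/(3N_j)$ with probability at most $4e^{-L}$. At $L=8$ this radius is below $.02$. Including the bias, all five streams obey
\[
 |W_j\widehat B_j|\ge m_j(\eta_j-.021)\ge a_j
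\]
except with probability $20e^{-8}<.0068$. This bound, coverage and the variance check hold together with probability at least $1-.0068-.0289-.01>.95$. We show that the test then rejects.

\paragraph{Power.}
Let $W'$ be compatible and put $\zeta_j=|W_j'/W_j-1|$. Table~\ref{tab:design} lists upper bounds
\[
 d_j\ge\frac{2\bar\epsilon_j}{a_j},\qquad
 r_j\ge\frac{2\sigma_j}{a_j}\sqrt{\frac{24}{n_j}} .
\]
Set $t_j=[\xi_j(W)+\xi_j(W')]/(2\sqrt{24})$. Within each group in equation~\eqref{eq:region}, $\sum_jt_j^2\le1$. The triangle inequality gives $\zeta_j\le h_j'(d_j+r_jt_j)$. If $h_j'>1$, then also $\zeta_j\ge h_j'(w_j/|W_j|-1)$. This is impossible, since every row has $w_j/(m_j+.003)>1+d_j+r_j$. Hence
\[
 \zeta_j\le d_j+r_jt_j<0.2 .
\]

The phases of the two log-coherences differ by at most $1.1(2+0.3)<\pi$. Their difference is therefore the principal logarithm of $W_j'/W_j$. Its imaginary part has modulus at most $\arcsin\zeta_j\le1.01\zeta_j$, and its full modulus is at most $-\log(1-\zeta_j)\le1.116\zeta_j$. It follows that $1.1|F-F'|\le\sum_jc_j\zeta_j$ for each score. For $F_h$ we may take $c=(2.02,2.02,2.02,1.43)$ at lags $1,2,3,4$, using $1.116\sqrt{1+0.8^2}<1.43$. For $F_c$ we may take $c=(1.01,0.44)$ at lags $\frac12,1$. Cauchy--Schwarz bounds each sum by $\sum_jc_jd_j+(\sum_jc_j^2r_j^2)^{1/2}$, so
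\[
 1.1|F_h-F_h'|\le0.159+0.511,\qquad
 1.1|F_c-F_c'|\le0.0108+0.0593 .
\]
With equation~\eqref{eq:scores}, every compatible point has $F_h'>0.020$ and $F_c'>0.0044$. Both rejection thresholds are exceeded. \qed

\end{document}
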